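\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\def\C{\mathbf{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\hot{\mathbin{\hat\otimes}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\title{Vector bundles on the geometric Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a nonarchimedean local field $E$ with residue field $\FF_q$, and a complete algebraically closed nonarchimedean field $F/\FF_q$. The Fargues--Fontaine curve $X$ attached to these data resembles a curve of genus $0$ over $E$. The main evidence for this is the classification theorem of Kedlaya \cite{Ked04,Ked05}, Hartl--Pink \cite{HP04} and Fargues--Fontaine \cite{FF18}, by which every vector bundle on $X$ becomes a direct sum of line bundles after a finite extension of $E$. We determine the fields of scalars over which such a theorem holds.

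For a complete valued extension $K/E$, let $X_K=X\times_E\Spa K$. The case of most interest is that of an algebraically closed $K$. Then $X_K$ is a perfectoid space. Its tilt is the quotient of $\Spa F\times\Spa K^\flat$ by a partial Frobenius, which is the basic object in Drinfeld's lemma for perfectoid spaces. Kedlaya \cite{Ked21} proved that $X_K$ is simply connected for all such $K$. As he explains in his introduction, he could not argue with vector bundles on $X_K$, because the classification relies on the discreteness of the valuation of $E$. This leaves the question of whether the classification itself survives over $K$. To my knowledge this was not known even for $K=\mathbb{C}_p$.

\begin{Theorem}\label{Main}
Let $K/E$ be any complete valued extension. The following are equivalent:
\begin{enumerate}
\item $K/E$ is finite.
\item Every vector bundle on $X_K$ becomes a direct sum of line bundles on $X_L$, for some complete extension $L/K$.
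\end{enumerate}
If $K/E$ is infinite, there is a bundle of rank $2$ on $X_K$ whose endomorphism algebra over every complete extension $L/K$ is $L$.
\end{Theorem}

For most $K$ much more is true. Call $K$ {\em large} if its valuation is not discrete, or if it contains an infinite unramified algebraic extension of $E$. All perfectoid fields containing $E$ are large. Over a large field, the classification of vector bundles contains that of the finite-dimensional modules over any finitely generated algebra.

\begin{Theorem}\label{Wild}
Let $K$ be large, let $R$ be a finitely generated associative $K$-algebra, and let $n\geq2$ and $N\geq3$. There is an exact and fully faithful $K$-linear functor $V\mapsto\EE(V)$ from finite-dimensional $R$-modules to vector bundles on $X_K$. The bundle $\EE(V)$ has rank $n\dim V$ and determinant $\OO(-N\dim V)$, and
\[ H^0(X_K,\EE(V)(N-2))=0. \]
The functor is compatible with complete extensions of $K$, and it keeps these properties over each of them.
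\end{Theorem}

Let $\C$ be the completion of an algebraic closure of $E$. Over $\C$ we show that line bundles are classified by a rational degree, so that slopes and stability have their usual meaning. The curve $X_\C$ is thus simply connected with Picard group $\Q$, and yet it carries stable bundles of every rank.

\begin{Theorem}\label{OverC}\leavevmode
\begin{enumerate}
\item $\Pic X_\C\cong\Q$. A nonzero vector bundle $\EE$ on $X_\C$ satisfies $H^1(X_\C,\EE\otimes\EE^\vee)=0$ if and only if it is a direct sum of copies of one line bundle.
\item For all $n\geq2$ and $\mu\in\Q$ there is a family, indexed by $\C$, of pairwise nonisomorphic stable bundles of rank $n$ and slope $\mu$. They can be chosen to have no nonzero global sections, however large $\mu$ is.
\item For every irrational $\gamma>0$ there is a bundle of rank $2$ and degree $0$ for which the supremum of the degrees of the invertible subsheaves is $\gamma$. Such a bundle has no Harder--Narasimhan filtration.
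\end{enumerate}
\end{Theorem}

Here is the idea of the proofs. Let $t$ be a nonzero section of $\OO(1)$ on $X$, and let $f$ be a function on the formal neighborhood of the divisor $t=0$ in $X_K$. If $K/E$ is finite, the classification gives a form of Dirichlet's approximation theorem: there are sections $u_0,u_1$ of $\OO(j)$, not both zero, with $u_0\equiv fu_1\pmod{t^{2j}}$. If $K$ is large, we construct an $f$ for which this congruence has no solution even modulo $t^{j+2}$. The reason is that $X_K$ now has divisors of arbitrarily small degree. We take infinitely many of them, with total degree less than $1$, placed so that no nonzero section of any $\OO(j)$ vanishes on infinitely many. We let $f$ be a very rapidly convergent sum of rational functions with poles on these divisors. The partial sums have degree less than $1$, so that $u_0/u_1$ would have to be extremely close to them on the whole curve. This forces $u_1$ to vanish at all of the poles. The same argument applies to polynomials in several such series (Prop.~\ref{Key}), and our bundles are modifications of trivial bundles along $t=0$ defined by these series. An infinite extension which is not large has a transcendental element in its residue field, and is treated separately in \S\ref{Transcendental}.

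The argument with rapidly convergent sums is modeled on Liouville's, and the series are analogues of the classical series of Borel, Wolff and Denjoy (see \cite{RS02}). Failures of Birkhoff--Grothendieck splitting in the presence of a dense group of degrees are known in other settings. They occur for almost periodic matrix functions, by work of Karlovich and Spitkovsky (see \cite{BKS02}), and on the perfectoid projective line (see \cite{Ked19}, Lecture 3). We do not use those examples.

\section{The Fargues--Fontaine curve}

\subsection{The rings $B_J$}

Let $\pi$ be a uniformizer of $E$. We write $v$ for the valuation on any complete extension of $E$, normalized by $v(\pi)=1$. Normalize the valuation $v_F$ of $F$ so that its value group contains $\Q$. Choose $\varpi\in F^\times$ with $v_F(\varpi)>0$. For $r>0$, the ring $W_{\OO_E}(\OO_F)[1/\pi,1/[\varpi]]$ carries the valuation
\[ v_r\Bigl(\sum_n[x_n]\pi^n\Bigr)=\inf_n\,\bigl(rv_F(x_n)+n\bigr). \]
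Throughout, $J\subset(0,\infty)$ denotes a compact interval with rational endpoints. Let $B_J$ be the completion for $v_J=\min_{r\in J}v_r$, and let $B=\varprojlim_JB_J$. The $q$th power map of $F$ induces isomorphisms $\phi\colon B_{qJ}\to B_J$, with
\[ v_r(\phi x)=v_{qr}(x). \]
The affinoids $\Spa B_J$ exhaust an adic space $Y$, and $X=Y/\phi^\Z$. The ring $B$ contains the completion $\breve E$ of the maximal unramified extension of $E$, on which $v_r=v$ and $\phi$ is the Frobenius. We write $E_h$ for the unramified extension of degree $h$.

We use the following results from \cite{FF18}, Chapters 1, 2, 6 and 8. Part (4) is Th\'eor\`eme 8.2.10 there. See also \cite{Ked21}, \S\S3--4.

\begin{Theorem}\label{Known}\leavevmode
\begin{enumerate}
\item For nonzero $x\in B_J$, the function $r\mapsto v_r(x)$ on $J$ is real-valued, concave, and piecewise affine with finitely many corners.
\item $\Pic X$ is freely generated by $\OO(1)$, and $H^0(X,\OO(d))=B^{\phi=\pi^d}$. A nonzero section of $\OO(1)$ has a single zero, which is simple. We have $H^0(X,\OO)=E$ and $H^1(X,\OO)=0$. For $d>0$ we have $H^0(X,\OO(d))\neq0$, $H^0(X,\OO(-d))=0$ and $H^1(X,\OO(-d))\neq0$.
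\item If $E'/E$ is finite, then $X_{E'}$ is the Fargues--Fontaine curve of $E'$, and $\OO(1)$ pulls back to $[E':E]$ times the positive generator of its Picard group. The ring $B_J\otimes_EE'$ is a finite product of principal ideal domains.
\item Every vector bundle on $X$ is a direct sum of bundles $\OO(d/h)$, and $\OO(d/h)$ becomes a direct sum of line bundles on $X_{E_h}$.
\end{enumerate}
\end{Theorem}

\subsection{Extension of scalars}\label{Scalars}

Let $K/E$ be a complete extension. Put
\[ A_{J,K}=B_J\hot_EK,\qquad A_K=\varprojlim_JA_{J,K},\qquad P_{d,K}=A_K^{\phi=\pi^d}, \]
where $\phi$ acts $K$-linearly. A vector bundle on $X_K$ amounts to a family of finite projective $A_{J,K}$-modules $\EE_J$, compatible with restriction, together with compatible isomorphisms $\phi^*\EE_{qJ}\cong\EE_J$ (\cite{KL15}, Thm.~2.7.7, and \cite{Ked21}, Lemma 4.2). We have $P_{d,K}=H^0(X_K,\OO(d))$.

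We need three standard facts about Banach spaces over a complete discretely valued field \cite{vR78}. The Hahn--Banach theorem holds; a space of countable type has an orthogonal basis; and every space is topologically isomorphic to a completed direct sum of copies of the field. By the last of these, $A_{J,K}$ is a completed direct sum of copies of $B_J$, compatibly with $\phi$. In particular $P_{0,K}=K$.

The space $Y\times_E\Spa K$ need not be connected, and it is convenient to isolate a piece of it. Let $K_0\subset K$ be the closure of an unramified algebraic extension of $E$, and choose an $E$-embedding $\iota\colon K_0\to\breve E\subset B$. Put
\[ \bar A_{J,K}=B_J\hot_{\iota,K_0}K, \]
and write $x\mapsto\bar x$ for the map $A_{J,K}\to\bar A_{J,K}$. The choice $K_0=E$ is allowed, so statements about $\bar A_{J,K}$ apply to $A_{J,K}$ as well. If $E_h\subset K_0$, then $\phi$ permutes the $h$ primitive idempotents of $\iota(E_h)\otimes_EE_h$ cyclically. They have norm $1$, because $E_h/E$ is unramified. Exactly one of them has nonzero image in $\bar A_{J,K}$; call it $e_h$. Thus $\bar e_h=1$.

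The tensor product norms give functions $v_r$ and $v_J$ on $\bar A_{J,K}$, which satisfy $v_r(xy)\geq v_r(x)+v_r(y)$. The next lemma is a variant of \cite{Ked21}, Lemma 3.4.

\begin{lemma}\label{Polygon}
Let $x\in\bar A_{J,K}$ be nonzero. Then $r\mapsto v_r(x)$ is real-valued, concave, and piecewise affine with finitely many corners on $J$, and its minimum is $v_J(x)$. In particular, restriction to a subinterval is injective.
\end{lemma}

\begin{proof}
The element $x$ comes from a closed $K_0$-subspace of $K$ of countable type. Let $(\kappa_j)$ be an orthogonal basis of this subspace. Then $x=\sum_jx_j\otimes\kappa_j$ with $x_j\in B_J$ and $v_J(x_j)+v(\kappa_j)\to\infty$. We have
\[ v_r(x)=\min_j\,\bigl(v_r(x_j)+v(\kappa_j)\bigr), \]
and likewise for $v_J$. Some $x_j$ is nonzero, so this function of $r$ is bounded above on $J$. Therefore only finitely many $j$ contribute to the minimum, and Thm.~\ref{Known}(1) applies.
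\end{proof}

\begin{lemma}\label{Component}
The map $P_{d,K}\to\bar A_{J,K}$ is injective.
\end{lemma}

\begin{proof}
For $x\in A_{J,K}$ and $k\in\Z$, let $x^{(k)}$ be the image of $x$ in $B_J\hot_{\phi^k\iota,K_0}K$. We claim that
\begin{equation}\label{InfOverComponents}
v_J(x)=\inf_k v_J(x^{(k)}).
\end{equation}
The inequality $\leq$ is clear. Hence it suffices to prove $\geq$ on a dense subspace. We may therefore take $x$ to be a finite sum $\sum_jx_j\kappa_j$, where the $\kappa_j\in K$ are orthogonal over $K_0$, and $x_j\in B_J\otimes_EE_h$ for some $E_h\subset K_0$. Then $x_j=\sum_{k=0}^{h-1}x_j^{(k)}\phi^k(e_h)$ with $x_j^{(k)}\in B_J$, so that
\[ v_J(x)\geq\min_{j,k}\,\bigl(v_J(x_j^{(k)})+v(\kappa_j)\bigr)=\min_kv_J(x^{(k)}). \]

Now suppose that $x\in P_{d,K}$ maps to $0$ in $\bar A_{J,K}$. By Lemma \ref{Polygon} it maps to $0$ in $\bar A_{J',K}$ for all $J'\supset J$, and therefore for all $J'$. The isomorphism
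\[ \phi^k\otimes1\colon\bar A_{q^kJ,K}\to B_J\hot_{\phi^k\iota,K_0}K \]
carries $\bar x$ to $\pi^{dk}x^{(k)}$. So all $x^{(k)}$ vanish, and $x=0$ by \eqref{InfOverComponents} and Lemma \ref{Polygon}.
\end{proof}

\subsection{Theta series}

\begin{defn}
Let $h\geq1$, and let $a\in K^\times$ satisfy $v(a)>0$. A {\em theta series of type $(h,a)$} is an element
\[ \vartheta=\sum_{k\in\Z}[z^{q^{hk}}]\otimes a^{-k}\in A_K, \]
where $z\in F^\times$ and $v_F(z)>0$. Its {\em radius} is $\rho=v(a)/\bigl((q^h-1)v_F(z)\bigr)$.
\end{defn}

The value of $v_r$ on the $k$th term is $rq^{hk}v_F(z)-kv(a)$. This tends to $\infty$ as $k\to\pm\infty$, so the series converges, and $\phi^h\vartheta=a\vartheta$. These values form a strictly convex sequence in $k$. Its minimum is attained only once unless $r\in q^{h\Z}\rho$, and at $r=\rho$ it is attained for $k=0$ and $k=1$. Note that $\phi^i\vartheta$ is a theta series of radius $q^{-i}\rho$. For a given type, the possible radii are dense in $(0,\infty)$.

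From now on we fix the interval
\[ I=[2,3q]. \]
The interiors of the intervals $q^kI$ cover $(0,\infty)$, and if $\rho\in(3,4)$ then $q^\Z\rho\cap I=\{\rho\}$. We write $\norm{x}=q^{-v_I(x)}$.

\begin{lemma}\label{Theta}
Let $\vartheta$ be a theta series of radius $\rho\in(3,4)$.
\begin{enumerate}
\item For $x\in\bar A_{I,K}$ and $r\in I$ we have $v_r(\vartheta x)=v_r(\vartheta)+v_r(x)$. The ideal $\vartheta\bar A_{I,K}$ is closed.
\item If $x$ is a nonzero element of $\vartheta\bar A_{I,K}$, then $r\mapsto v_r(x)$ has a corner at $\rho$.
\item If $\vartheta'$ is a theta series whose radius is not in $q^\Z\rho$, then $\vartheta$ and $\vartheta'$ generate the unit ideal of $A_{I,K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in I\setminus\{\rho\}$, one term $u$ of the series satisfies $v_r(\vartheta-u)>v_r(u)$. It is a unit with $v_r(u^{-1})=-v_r(u)$. This gives the formula in (1) for $r\neq\rho$, and by continuity for $r=\rho$. So multiplication by $\vartheta$ is bounded below, and its image is closed. The concave function $v_r(\vartheta)$ has a corner at $\rho$, and adding another concave function cannot remove it. This proves (2).

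For (3), it suffices to show that no bounded multiplicative seminorm on $A_{I,K}$ kills both $\vartheta$ and $\vartheta'$ (\cite{Ber90}, \S1.2). Let $w$ be such a seminorm, written additively, so that $w\geq v_I$. It restricts to $v$ on $K$. The homomorphism $z\mapsto w([z])$ on $F^\times$ is nonnegative where $v_F$ is, so it equals $rv_F$ for some real $r$. The inequalities $w([z^{\pm1}])\geq v_I([z^{\pm1}])$ show that $r\in I$. Thus $w$ agrees with $v_r$ on each term of the two series. At least one of the series has a unique dominant term for this $r$, and $w$ is finite on that series.
\end{proof}

\subsection{A zero estimate}\label{Divisor}

Fix a theta series $t\in B^{\phi=\pi}$ of type $(1,\pi)$ with radius in $(3,4)$. Its zeros in $Y$ form one orbit under $\phi$, exactly one point of which lies in $\Spa B_I$. Therefore
\[ \Lambda_{M,K}=A_{I,K}/t^M \]
is the ring of functions on the divisor $t^M=0$ of $X_K$. We write $\norm{\cdot}_M$ for its quotient norm.

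A nonzero section of $\OO(d)$ cannot vanish on this divisor if $d<M$. We need the following quantitative form of this fact.

\begin{lemma}\label{ZeroEstimate}
Let $0\leq d<M$. Then $\norm{H}\leq q^{2d}\norm{H}_M$ for all $H\in P_{d,K}$.
\end{lemma}

\begin{proof}
Let $H\neq0$, and put $\psi(r)=v_r(H)$. The function $\psi$ is concave on $(0,\infty)$ and satisfies $\psi(qr)=\psi(r)+d$. It does not tend to $-\infty$ as $r\to\infty$, so it is nondecreasing. Since $I\subset[2,2q^2]$, we get $\psi(r)\leq v_I(H)+2d$ for $r\in I$.

If the lemma fails, then $H=t^Mx+y$ in $A_{I,K}$ with $v_I(y)>v_I(H)+2d$. It follows that $\psi(r)=Mv_r(t)+v_r(x)$ on $I$. Thus $\chi(r)=\psi(r)-Mv_r(t)$ is concave on $I$. Since $\chi(qr)=\chi(r)+d-M$, it is concave on every $q^kI$, and therefore on $(0,\infty)$. But then $\chi$ is bounded above on $(0,1]$, whereas $\chi(q^{-k})=\chi(1)+k(M-d)$ tends to $+\infty$.
\end{proof}

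Our bundles will be built as follows. Let $G$ be an $m\times m'$ matrix over $\Lambda_{N,K}$. Define
\begin{equation}\label{Modification}
\EE_G=\bigl\{(u,u')\in\OO^m\oplus\OO^{m'}\ :\ u\equiv Gu'\pmod{t^N}\bigr\}.
\end{equation}
For any $J$, the powers of $\phi$ identify $A_{J,K}/t^N$ with a finite product of copies of $\Lambda_{N,K}$. Place $G$ in each factor, and lift it to a matrix $\tilde G$ over $A_{J,K}$. As $t$ is not a zero divisor, the module defined by \eqref{Modification} over $A_{J,K}$ is free on the columns of
\[ \begin{pmatrix}t^N&\tilde G\\0&1\end{pmatrix}. \]
So $\EE_G$ is a vector bundle with determinant $\OO(-Nm)$, and its formation commutes with extension of $K$.

\section{The failure of Dirichlet's theorem}

In this section $K$ is large. Our goal is the following proposition.

\begin{prop}\label{Key}
For every $s\geq1$ there is a tuple $f=(f_1,\dots,f_s)$ of elements of $\varprojlim_M\Lambda_{M,K}$ with the following property. Let $L/K$ be a complete extension, let $j\geq0$, and let $Q(Y_1,\dots,Y_s)$ be a nonzero polynomial of total degree $d$ with coefficients in $P_{j,L}$. Then $Q(f)\neq0$ in $\Lambda_{M,L}$ for all $M>j+d$.
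\end{prop}

\subsection{Rational functions of small degree}

Choose integers $h_1\mid h_2\mid\cdots$ with $E_{h_n}\subset K$, and elements $a_n\in K^\times$ with $v(a_n)>0$, such that
\begin{equation}\label{TotalDegree}
\sum_{n\geq1}\frac{v(a_n)}{h_n}<1.
\end{equation}
If the valuation of $K$ is not discrete, we can take $h_n=1$. Otherwise we take $a_n=\pi$ and let the $h_n$ grow quickly. This is the only use of largeness. Let $K_0$ be the closure of $\bigcup_nE_{h_n}$, and define the rings $\bar A_{I,L}$ using this $K_0$ and a fixed $\iota$.

\begin{lemma}\label{Functions}
There are theta series $\vartheta_n$ with distinct radii in $(3,4)$, elements $g_n\in\varprojlim_M\Lambda_{M,K}$, and sections $T_m,T_{m,n}\in P_{1,K}$ for $1\leq n\leq m$, such that:
\begin{enumerate}
\item $T_{m,n}=g_nT_m$ in every $\Lambda_{M,K}$.
\item For $n\leq m$, the image of $T_{m,n}$ in $\bar A_{I,K}/\vartheta_n$ is a unit. The images of $T_m$ and of the $T_{m,k}$ with $k\neq n$ in this ring are zero.
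\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_m=\pi^{h_m}\prod_{n\leq m}a_n^{-h_m/h_n}$. By \eqref{TotalDegree} we have $v(b_m)>0$. For each $n$ choose theta series $\vartheta_n$ and $\vartheta_n'$ of type $(h_n,a_n)$, and $\omega_n$ of type $(h_n,b_n)$. We arrange that the radii of all these series, and that of $t$, are distinct points of $(3,4)$. Put
\[ \theta_n=\sum_{i=0}^{h_n-1}\phi^i(e_{h_n}\vartheta_n),\qquad
\theta_n'=\sum_{i=0}^{h_n-1}\phi^i(e_{h_n}\vartheta_n'). \]
Both of these elements satisfy the equations
\begin{equation}\label{Eigen}
\phi x=(a_ne_{h_n}+1-e_{h_n})x,\qquad\phi^{h_n}x=a_nx.
\end{equation}
By Lemma \ref{Theta}(3), each $\phi^i\vartheta_n$ is a unit in $\Lambda_{M,K}$. The $\phi^i(e_{h_n})$ are orthogonal idempotents with sum $1$, so $\theta_n$ is a unit there too. Let $g_n=\theta_n'/\theta_n$.

The element $x=e_{h_m}\omega_m\theta_1\cdots\theta_m$ satisfies $\phi^{h_m}x=\pi^{h_m}x$. Hence
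\[ T_m=\sum_{i=0}^{h_m-1}\pi^{-i}\phi^i(e_{h_m}\omega_m\theta_1\cdots\theta_m) \]
lies in $P_{1,K}$. Define $T_{m,n}\in P_{1,K}$ by the same formula, with $\theta_n$ replaced by $\theta_n'$. The first equation in \eqref{Eigen} gives $\theta_n\phi^i(\theta_n')=\theta_n'\phi^i(\theta_n)$ for all $i$. Therefore $\theta_nT_{m,n}=\theta_n'T_m$, which is (1). In $\bar A_{I,K}$ we have
\[ \bar T_m=\omega_m\prod_{k\leq m}\vartheta_k,\qquad
\bar T_{m,n}=\omega_m\vartheta_n'\prod_{k\leq m,\ k\neq n}\vartheta_k. \]
So (2) follows from Lemma \ref{Theta}(3).
\end{proof}

\subsection{The series $f$}

\begin{proof}[Proof of Prop.~\ref{Key}]
Write $\norm{\cdot}_{(n)}$ for the quotient norm on $\bar A_{I,K}/\vartheta_n$, and also on $\bar A_{I,L}/\vartheta_n$. It is a norm by Lemma \ref{Theta}(1). None of our norms increases on passing from $K$ to $L$. Choose real numbers $1\leq\gamma_1\leq\gamma_2\leq\cdots$ with
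\[ \norm{T_m}\cdot\norm{T_{m,n}^{-1}}_{(n)}\leq\gamma_m\qquad(n\leq m). \]
Then choose $\epsilon_n\in E^\times$ so small that $\norm{\epsilon_ng_n}_n\leq(2\gamma_n)^{-n}$. Finally, let $\Xi\subset\OO_E$ be a countably infinite set, and let $\xi_1,\xi_2,\dots$ be a sequence in $\Xi^s$ which takes every value infinitely often. Define
\[ f=\sum_{n\geq1}\epsilon_ng_n\xi_n,\qquad f^{(m)}=\sum_{n\leq m}\epsilon_ng_n\xi_n. \]
Since $\norm{\cdot}_M\leq\norm{\cdot}_n$ for $n\geq M$, the series converges in each $\Lambda_{M,K}^s$, and
\begin{equation}\label{Tail}
\norm{f-f^{(m)}}_M\leq(2\gamma_m)^{-m}\qquad(m\geq M).
\end{equation}

Suppose that $Q(f)=0$ in $\Lambda_{M,L}$, where $M>j+d$. Let $Q^*(Y_0,Y)=Y_0^dQ(Y/Y_0)$ be the homogenization of $Q$. Its leading form $Q_d(Y)=Q^*(0,Y)$ is nonzero. Consider the sections
\[ H_m=Q^*\Bigl(T_m,\ \sum_{k\leq m}\epsilon_kT_{m,k}\xi_k\Bigr)\in P_{j+d,L}. \]
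By Lemma \ref{Functions}(1), the image of $H_m$ in $\Lambda_{M,L}$ is
\[ T_m^d\,Q(f^{(m)})=T_m^d\,\bigl(Q(f^{(m)})-Q(f)\bigr). \]
The $f^{(m)}$ are bounded in $\Lambda_{M,L}^s$, and $Q$ is Lipschitz on bounded sets. So by \eqref{Tail} and Lemma \ref{ZeroEstimate} there is a constant $c$, independent of $m$, with
\[ \norm{H_m}\leq c\,\norm{T_m}^d(2\gamma_m)^{-m}\qquad(m\geq M). \]

Now fix $n$, and let $m\geq\max(n,M)$. By Lemma \ref{Functions}(2), the image of $H_m$ in $\bar A_{I,L}/\vartheta_n$ is $(\epsilon_nT_{m,n})^dQ_d(\xi_n)$. Therefore
\[ \norm{Q_d(\xi_n)}_{(n)}\leq c\,\norm{\epsilon_n}^{-d}\gamma_m^d(2\gamma_m)^{-m}. \]
The right side tends to $0$ as $m\to\infty$. Thus $Q_d(\xi_n)$ is divisible by $\vartheta_n$ in $\bar A_{I,L}$.

Let $\xi\in\Xi^s$. We have shown that the image of $Q_d(\xi)\in P_{j,L}$ in $\bar A_{I,L}$ is divisible by infinitely many $\vartheta_n$. If this image were nonzero, its valuation would have infinitely many corners on $I$ by Lemma \ref{Theta}(2), contrary to Lemma \ref{Polygon}. So the image is zero, and $Q_d(\xi)=0$ by Lemma \ref{Component}. But a polynomial with coefficients in an $E$-vector space which vanishes on all of $\Xi^s$ is zero. This contradicts $Q_d\neq0$.
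\end{proof}

\section{Proof of the main theorem}

\subsection{Large fields}\label{LargeFields}

\begin{proof}[Proof of Thm.~\ref{Wild}]
Let $x_1,\dots,x_g$ generate $R$. We use variables $Y=(Y_1,\dots,Y_{n-1})$ and $Z=(Z_1,\dots,Z_g)$, and we let $f$ be the tuple given by Prop.~\ref{Key} for $s=n-1+g$. For an $R$-module $V$, define a map $G_V\colon V^{n-1}\to V$, depending linearly on $(Y,Z)$, by
\[ G_V(Y,Z)(u_1,\dots,u_{n-1})=\sum_{i=1}^{n-1}Y_iu_i+\sum_{k=1}^gZ_kx_ku_1. \]
Substituting $f$ for $(Y,Z)$, put
\[ \EE(V)=\bigl\{(u,u')\in(V\oplus V^{n-1})\otimes\OO\ :\ u\equiv G_V(f)u'\pmod{t^N}\bigr\}. \]
By \S\ref{Divisor} this is a vector bundle with the stated rank and determinant, compatible with extension of $K$. The functor is visibly faithful. It is exact because $\EE(V)$ is the kernel of a natural surjection $V^n\otimes\OO\to V\otimes\OO/t^N$. We check the remaining assertions over an arbitrary complete extension $L/K$.

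A section of $\EE(V)(N-2)$ is a pair $(u,u')$ with entries in $P_{N-2,L}$ such that $u-G_V(f)u'=0$ in $V\otimes\Lambda_{N,L}$. By Prop.~\ref{Key} the polynomial $u-G_V(Y,Z)u'$ is zero. Its constant term and its coefficients at the $Y_i$ show that $u=0$ and $u'=0$.

It remains to prove fullness. Let $\alpha\colon\EE(V)\to\EE(W)$ be a morphism. The formula $\beta(u)=\alpha(t^Nu)$ defines a map from $V\oplus V^{n-1}$ to $W\oplus W^{n-1}$ with entries in $P_{N,L}$. Write $\beta_{11},\beta_{12},\beta_{21},\beta_{22}$ for its blocks. Let $\tilde f$ be a lift of $f\bmod t^{2N}$ to $A_{I,L}$. The map $u'\mapsto(G_V(\tilde f)u',u')$ takes values in $\EE(V)_I$, and $\beta$ carries $\EE(V)_I$ into $t^N\EE(W)_I$. Hence
\begin{equation}\label{TwoCongruences}
\beta\begin{pmatrix}G_V(f)\\1\end{pmatrix}\equiv0\pmod{t^N},\qquad
\begin{pmatrix}1&-G_W(f)\end{pmatrix}\beta\begin{pmatrix}G_V(f)\\1\end{pmatrix}\equiv0\pmod{t^{2N}}.
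\end{equation}
The second congruence consists of equations of degree at most $2$ in $f$ with coefficients in $P_{N,L}$. Since $N+2<2N$, Prop.~\ref{Key} turns it into an identity of polynomials:
\[ \beta_{12}+(\beta_{11}G_V-G_W\beta_{22})-G_W\beta_{21}G_V=0. \]
Its three homogeneous parts vanish separately. Thus $\beta_{12}=0$. Setting $Z=0$ in the quadratic part gives $\beta_{21}=0$. Setting $Z=0$ in the linear part shows that $\beta_{22}$ is block diagonal, with every diagonal block equal to $\beta_{11}$. The coefficient of $Z_k$ then gives $\beta_{11}x_k=x_k\beta_{11}$. Finally, the first congruence in \eqref{TwoCongruences} shows that $\beta_{11}$ is divisible by $t^N$. So $t^{-N}\beta_{11}$ has entries in $P_{0,L}=L$. It is a homomorphism of modules $V\to W$ which induces $\alpha$.
\end{proof}

\subsection{Transcendental residue fields}\label{Transcendental}

Suppose now that $a\in K$ is a unit of the valuation ring whose residue class is transcendental over $\FF_q$. Let $y=[\varpi]^{-1}\in B$.

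\begin{lemma}\label{NoSolution}
Let $L/K$ be a complete extension. If $x\in A_L$ and $c\in L$ satisfy $\phi x-ax=cy$, then $x=0$ and $c=0$.
\end{lemma}

\begin{proof}
The valuation of $L$ restricts to the Gauss valuation on $E[a]$. So the closure $K_1$ of $E(a)$ in $L$ is discretely valued. It embeds isometrically into the field of series $\sum_{k\in\Z}c_ka^k$ whose coefficients $c_k\in E$ are bounded and tend to $0$ as $k\to+\infty$. Let $\tau\colon K_1\to E$ take the constant term.

Let $\nu\colon L\to K_1$ be any continuous $K_1$-linear map, and put $\ell=\tau\circ\nu$. Then $\ell(a^{-i}w)\to0$ as $i\to+\infty$, for each $w\in L$. The map $\ell$ extends to a $B$-linear map $A_L\to B$ which commutes with $\phi$ and is bounded for each $v_J$. Put $x_i=\ell(a^ix)$ for $i\in\Z$. Then
\begin{equation}\label{Recursion}
\phi x_i=x_{i+1}+\ell(a^ic)\,y.
\end{equation}
The numbers $v_1(x_i)$ are bounded below, since $v(a)=0$. Approximating $x$ by finite sums of pure tensors shows that $v_1(x_{-i})\to\infty$ as $i\to+\infty$.

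Assume that $\nu(c)\in E$, so that $\ell(a^ic)=0$ for $i\neq0$. Then \eqref{Recursion} gives $x_{-i}=\phi^{-i}x_0$ for $i\geq0$, and so $v_{q^{-i}}(x_0)\to\infty$. A real-valued concave function on $(0,\infty)$ is bounded above on $(0,1]$. Therefore $x_0=0$.

If $c\neq0$, choose $\nu$ with $\nu(c)=1$ by Hahn--Banach. Then $x_0=0$, and \eqref{Recursion} gives $x_{i+1}=-\phi^iy$ for $i\geq0$. This is impossible, because $v_1(\phi^iy)=-q^iv_F(\varpi)$ is not bounded below.

So $c=0$, and $\ell(x)=0$ for every choice of $\nu$. Write $B_J$ as a completed direct sum of copies of $E$, so that $A_{J,L}$ is a completed direct sum of copies of $L$. If $x$ had a nonzero coordinate $w$, we could choose $\nu(w)=1$, and the same coordinate of $\ell(x)$ would be $1$. Thus $x=0$.
\end{proof}

\begin{prop}\label{Extension}
There is a vector bundle of rank $2$ on $X_K$ whose endomorphism algebra over every complete extension $L/K$ is $L$.
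\end{prop}

\begin{proof}
Take the free module with basis $b_1,b_2$, and put $\phi b_1=a^{-1}b_1$ and $\phi b_2=b_2-a^{-1}yb_1$. Let $\alpha$ be an endomorphism over $L$. The $b_2$-coordinate $x$ of $\alpha b_1$ satisfies $\phi x=a^{-1}x$, so it is zero by Lemma \ref{NoSolution} applied to $a^{-1}$. Thus $\alpha$ is triangular, and its diagonal entries lie in $P_{0,L}=L$. After subtracting a scalar we may assume that $\alpha b_1=0$. Then $\alpha b_2=xb_1+cb_2$ is fixed by $\phi$, where $x\in A_L$ and $c\in L$. This says that $\phi x-ax=cy$, and so $\alpha=0$ by Lemma \ref{NoSolution}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main}]
If $K/E$ is finite, then (2) follows from parts (3) and (4) of Thm.~\ref{Known}. Suppose that $K/E$ is infinite. It suffices to prove the last assertion of the theorem, since a direct sum of two line bundles has a nontrivial idempotent endomorphism.

If $K$ is large, apply Thm.~\ref{Wild} with $R=V=K$ and $n=2$. If not, then $K$ is discretely valued. By Hensel's lemma, only finitely many elements of its residue field are algebraic over $\FF_q$. The residue field is infinite, since otherwise $K/E$ would be finite. So it contains a transcendental element, and Prop.~\ref{Extension} applies.
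\end{proof}

\section{The curve over $\C$}

\subsection{Line bundles and rigid bundles}

For $\lambda\in\Q$, choose a finite extension $E'\subset\C$ of $E$ with $\lambda[E':E]\in\Z$. In this section $\OO(\lambda)$ denotes the pullback to $X_\C$ of $\lambda[E':E]$ times the positive generator of $\Pic X_{E'}$. It is a line bundle, independent of $E'$ by Thm.~\ref{Known}(3).

The cohomology of a bundle $\EE$ is computed by the complex $\phi-1\colon\EE_{[1,q]}\to\EE_{[1,1]}$. For a bundle pulled back from $X_{E'}$, this is a completed direct sum of copies of the corresponding complex over $E'$. So by Thm.~\ref{Known}(2) and the open mapping theorem, $H^1(X_\C,\OO)=0$. Likewise $H^0(X_\C,\OO(\lambda))\neq0$ if and only if $\lambda\geq0$, and $H^1(X_\C,\OO(\lambda))\neq0$ if $\lambda<0$. In particular the homomorphism $\Q\to\Pic X_\C$ is injective.

\begin{proof}[Proof of Thm.~\ref{OverC}(1)]
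Let $\EE$ be a vector bundle on $X_\C$. Its rank $n$ is constant, because $P_{0,\C}=\C$ has no nontrivial idempotents. Let $J=[1,q]$. The closed subalgebras $B_J\otimes_EE'$ have dense union in $A_{J,\C}$. By Newton's method, an idempotent matrix over $A_{J,\C}$ is therefore close to, and hence conjugate to, an idempotent matrix over one of them. These subalgebras are products of principal ideal domains, so $\EE_J$ is free. Consequently $\EE$ is described by a gluing matrix $\Phi\in\GL_n(A_{[1,1],\C})$, and we may replace $\Phi$ by $U^{-1}\Phi\phi(U)$ for any $U\in\GL_n(A_{J,\C})$.

Suppose that $H^1(X_\C,\EE\otimes\EE^\vee)=0$. This means that the map
\[ M_n(A_{J,\C})\to M_n(A_{[1,1],\C}),\qquad S\mapsto\Phi\phi(S)-S\Phi \]
is surjective. Being a surjection of $E$-Banach spaces, it has a continuous $E$-linear section $\sigma$. On a small ball around $0$, the map
\[ S\mapsto(1+\sigma S)^{-1}\,\Phi\,\phi(1+\sigma S)-\Phi \]
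differs from the identity by a strict contraction fixing $0$. So its image contains that ball, and every matrix close enough to $\Phi$ defines a bundle isomorphic to $\EE$. By approximating both $\Phi$ and $\Phi^{-1}$, we find such a matrix in $\GL_n(B_{[1,1]}\otimes_EE')$ for some $E'$. Thus $\EE$ descends to $X_{E'}$, and $\EE\cong\bigoplus_i\OO(\lambda_i)$ by Thm.~\ref{Known}(4). The groups $H^1(X_\C,\OO(\lambda_i-\lambda_j))$ vanish, so all $\lambda_i$ are equal.

Conversely, if $\EE$ is a direct sum of copies of one line bundle, then $\EE\otimes\EE^\vee$ is trivial, and its $H^1$ vanishes. In particular the previous paragraph applies to every line bundle, so $\Q\to\Pic X_\C$ is surjective.
\end{proof}

Define $\deg\EE\in\Q$ by $\det\EE\cong\OO(\deg\EE)$, and let the slope $\mu(\EE)$ be the degree divided by the rank. We call $\EE$ {\em stable} if $\mu(\mathcal F)<\mu(\EE)$ for every injective morphism $\mathcal F\to\EE$ from a nonzero vector bundle of smaller rank. We do not require the quotient to be a vector bundle. Semistability is defined in the same way with $\leq$.

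\subsection{Stable bundles}

\begin{proof}[Proof of Thm.~\ref{OverC}(2)]
Apply the construction of \S\ref{LargeFields} to $R=\C[x]$, with $N\geq2n$. The one-dimensional $R$-modules are indexed by $\C$. By Thm.~\ref{Wild} they give pairwise nonisomorphic bundles of rank $n$ and degree $-N$. Let $\EE\subset\OO^n$ be one of them. It is the kernel modulo $t^N$ of the linear form $\ell(f)$, where $\ell(Y,Z)=(1,-G_V(Y,Z))$.

We claim that $(\bigwedge^k\EE)(N-2)$ has no nonzero sections for $1\leq k\leq n$. Such a section is an element $\eta\in\bigwedge^k(\C^n)\otimes_\C P_{N-2,\C}$ whose contraction with $\ell(f)$ vanishes modulo $t^N$. By Prop.~\ref{Key}, its contraction with $\ell(Y,Z)$ vanishes identically. The values of $\ell(Y,Z)$ span the dual of $\C^n$, so $\eta=0$.

Let $\mathcal F\to\EE$ be injective, where $\mathcal F$ has rank $k$ and $0<k<n$. Exterior powers preserve injections of finite projective modules, so $\det\mathcal F$ injects into $\bigwedge^k\EE$. By the claim, $(\det\mathcal F)(N-2)$ has no nonzero sections, which means that $\deg\mathcal F<2-N$. Therefore
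\[ \mu(\mathcal F)<-\frac{N-2}{n-1}\leq-\frac Nn=\mu(\EE), \]
and $\EE$ is stable. The twist $\EE(\mu+N/n)$ is stable of slope $\mu$. It has no nonzero sections once $\mu+N/n\leq N-2$, and this holds for large $N$.
\end{proof}

\subsection{Harder--Narasimhan filtrations}

By a Harder--Narasimhan filtration we mean a filtration whose graded pieces are semistable vector bundles of strictly decreasing slopes.

\begin{proof}[Proof of Thm.~\ref{OverC}(3)]
Choose an integer $N>2\gamma$, and put $\delta=1/2-\gamma/N$. This is an irrational number in $(0,1/2)$. Let $\delta=\sum_{m\in\Sigma}2^{-m}$ be its binary expansion.

Apply \S\ref{Scalars} with $K_0$ equal to the closure of $\bigcup_mE_{2^m}$. To the subset $k+2^m\Z_2$ of $\Z_2$ attach the idempotent $\phi^k(e_{2^m})$ of $\Lambda_{N,\C}$. By additivity we get an idempotent $1_U$, of norm at most $1$, for each open and closed subset $U\subset\Z_2$. The zero of $t$ splits into $2^m$ points on $X_{E_{2^m}}$, one for each of the $\phi^k(e_{2^m})$, and these points are Galois conjugate. Thus $1_U\Lambda_{N,\C}$ is the ring of functions on a divisor $D_U$ of degree $N\vol(U)$, where $\vol$ is the Haar probability measure.

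The sets $U_m=2^{m-1}+2^m\Z_2$ are disjoint, and $\vol(U_m)=2^{-m}$. Put
\[ G=\sum_{m\in\Sigma}\pi^m1_{U_m}\in\Lambda_{N,\C}, \]
and let $\EE=\EE_G\subset\OO^2$ be the bundle of degree $-N$ defined by \eqref{Modification}. For $k\geq1$, the set
\[ W_k=2^k\Z_2\cup\bigcup_{m\in\Sigma,\ m\leq k}U_m \]
is open and closed, and it contains $U_m$ for every $m\in\Sigma$. So $G=G\cdot1_{W_k}$, and $\EE$ contains $0\oplus\OO(-D_{W_k})$. The degrees of these subsheaves tend to $-N\delta$.

On the other hand, let $(u,u')\colon\OO(-\lambda)\to\EE$ be a morphism with $\lambda<N\delta$. The congruence $u\equiv Gu'$ shows that $u$ vanishes on $D_{\Z_2\setminus W_k}$. For large $k$ this divisor has degree greater than $N/2>\lambda$, so $u=0$. Then $Gu'\equiv0$, and $u'$ vanishes on $D_{U_m}$ for all $m\in\Sigma$. Finitely many of these disjoint divisors already have total degree greater than $\lambda$, so $u'=0$.

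It follows that the degrees of the invertible subsheaves of $\EE(N/2)$ have supremum $N/2-N\delta=\gamma$. This bundle has degree $0$, so it is not semistable. A Harder--Narasimhan filtration would be an exact sequence
\[ 0\to\OO(\lambda)\to\EE(N/2)\to\OO(-\lambda)\to0 \]
with $\lambda>0$ rational. The supremum would then equal $\lambda$, which is impossible because $\gamma$ is irrational.
\end{proof}

\end{document}
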